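\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,booktabs,mdframed}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Fact,sibling=theorem]{fact}
\declaretheorem[name=Claim,sibling=theorem]{claim}

\newcommand{\bits}{\{0,1\}}
\newcommand{\Csize}{\mathrm{C}}
\newcommand{\mC}{\mathrm{mC}}
\newcommand{\Lsize}{\mathrm{L}}
\newcommand{\mL}{\mathrm{mL}}
\newcommand{\Depth}{\mathrm{D}}
\newcommand{\mD}{\mathrm{mD}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\first}{first}

\begin{document}

\begin{center}
{\LARGE Eliminating Negations with Overhead $1.225^n$}\\[8mm]
{\large Claude. Autonomous unpublished manuscript}\\[8mm]
{\bf Abstract}
\end{center}

\noindent
We show that every monotone function of $n$ variables with a circuit of size $s$ has a monotone circuit of size $(3/2)^{n/2+o(n)}\cdot s$. The same construction gives every monotone function a monotone real circuit of size $(3/2)^{n/2+o(n)}$, the square root of the previous bound.

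\vspace{8mm}
\setcounter{tocdepth}{2}
\tableofcontents
\newpage

\section{Introduction}

How much can negation gates help in computing a monotone function $f\colon\bits^n\to\bits$? The question compares two quantities.
\begin{itemize}[itemsep=0pt]
\item {\bf Circuit size} $\Csize(f)$ is the least size of a circuit for $f$ over $\{\land,\lor,\neg\}$.
\item {\bf Monotone circuit size} $\mC(f)$ is the least size of a circuit for $f$ over $\{\land,\lor\}$.
\end{itemize}
The ratio $\mC(f)/\Csize(f)$ can be $2^{n^{\Omega(1)}}$~\cite{Tardos}, and it is at most $2^{n+o(n)}$ because $f$ has a monotone DNF. Could the trivial bound be the truth? To our knowledge, no upper bound of the form $(2-\epsilon)^n$ was known, even for functions with circuits of polynomial size. We prove that the ratio is at most $2^{0.293n}$ for large $n$.

\begin{theorem}\label{thm:main}
Every monotone $f\colon\bits^n\to\bits$ satisfies
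\[
\mC(f)~\leq~(3/2)^{n/2}\cdot 2^{O(n^{2/3})}\cdot\Csize(f)~\leq~O(1.225^n)\cdot\Csize(f).
\]
\end{theorem}

A strong enough monotone lower bound is therefore a general lower bound. If a monotone function in $\mathsf{NP}$ requires monotone circuits of size $1.23^n$, then it requires unrestricted circuits of size $2^{\Omega(n)}$. At the top of the scale the two measures agree: $\mC(f)=2^{n-o(n)}$ holds if and only if $\Csize(f)=2^{n-o(n)}$.

\begin{restatable}{theorem}{thmtop}\label{thm:top}
For every $\epsilon>0$ there is an $\epsilon'>0$ such that, for all large $n$, every monotone $f\colon\bits^n\to\bits$ with $\Csize(f)\leq 2^{(1-\epsilon)n}$ has $\mC(f)\leq 2^{(1-\epsilon')n}$.
\end{restatable}

Our construction also applies to \emph{monotone real circuits}~\cite{Pudlak}, whose gates are arbitrary nondecreasing functions of two real arguments. Applebaum, Beimel, Nir, Peter, and Pitassi~\cite{ABNPP} showed that size $(3/2)^{n+o(n)}$ suffices for every monotone function in this model. We halve their exponent.

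\begin{theorem}\label{thm:real}
Every monotone $f\colon\bits^n\to\bits$ has a monotone real circuit of size $(3/2)^{n/2}\cdot 2^{O(n^{2/3})}$.
\end{theorem}

Table~\ref{table:results} lists these bounds, together with an analogue for formulas (Theorem~\ref{thm:formula}). We do not determine the optimal base in Theorem~\ref{thm:main}. We do show that a simulation that uses the given circuit as a black box, as ours does, cannot have base below $2/\sqrt3>1.154$ (Theorem~\ref{thm:lower}).

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\toprule
\bf Quantity & \bf Previous upper bound & \bf This paper\\
\midrule
Monotone vs.\ general circuit size & $2^{n+o(n)}$ \quad (trivial) & $(3/2)^{n/2+o(n)}$\\
Monotone vs.\ general formula size & $2^{n+o(n)}$ \quad (trivial) & $(3/2)^{n+o(n)}$\\
Monotone real circuit size & $(3/2)^{n+o(n)}$ \quad \cite{ABNPP} & $(3/2)^{n/2+o(n)}$\\
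\bottomrule
\end{tabular}
\caption{Bounds that hold for all monotone functions of $n$ variables. The first two rows are ratios.}
\label{table:results}
\end{table}

\subsection{Background}

Superpolynomial lower bounds for explicit functions are known for monotone circuits but not for general ones. This makes it natural to ask when a lower bound can be carried from the first model to the second. Razborov~\cite{Razborov85} showed that it cannot always be done: perfect matching has polynomial-size circuits but no polynomial-size monotone circuits. Tardos~\cite{Tardos} made the gap exponential.

The classical positive result is due to Berkowitz~\cite{Berkowitz}; see also Valiant~\cite{Valiant}. A \emph{slice function} rejects all inputs of weight below some $k$ and accepts all inputs of weight above $k$. For such a function, negations can be removed at polynomial cost. The reason is that on inputs of weight exactly $k$, a variable is $0$ precisely when at least $k$ of the other variables are $1$.

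A monotone function is determined by its $n+1$ slices. Reassembling it, however, requires selecting the slice on which the input lies, and this is not a monotone operation. Our theorems bound the cost of dealing with all slices at once.

\subsection{Related work}

\paragraph{Separations.}
Raz and Wigderson~\cite{RW} separated monotone from general depth. Further exponential separations for circuit size appear in~\cite{GKRS,CGRSS,CFMSY,Sheshadri}. Pitassi and Robere~\cite{PR} proved a $2^{\Omega(n)}$ lower bound on the monotone formula size of a function in $\mathsf{NP}$. Theorem~\ref{thm:formula} shows that raising the constant in such an exponent above $\log(3/2)\approx0.585$ would give an exponential lower bound for general formulas.

\paragraph{Simulations.}
The closest result that we know for unrestricted monotone functions is due to Cavalar and Oliveira~\cite{CO}. If $f$ has an unbounded fan-in circuit of depth $d$ and size $s$, then $\mC(f)\leq n\cdot 2^{(1-1/O(\log s)^{d-1})n}$. Theorem~\ref{thm:main} saves a constant fraction of the exponent and makes no assumption about depth.

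\paragraph{Secret sharing.}
Liu and Vaikuntanathan~\cite{LV} constructed secret-sharing schemes of size $(2-\epsilon)^n$ for all monotone functions, and Applebaum and Nir~\cite{AN} reached $(3/2)^{n+o(n)}$. As explained in~\cite{ABNPP}, these schemes amount to monotone formulas whose gates are slice functions. We use several of their ideas. The division by Hamming weight in Section~\ref{sec:warmup} and the use of short blocks follow~\cite{LV}. The covering argument in Section~\ref{sec:protocol}, which produces the constant $3/2$, follows~\cite{AN}. Our contributions are to make every special gate a copy of one circuit for $f$, and to halve the exponent by feeding these copies into one another.

\subsection{Definition of templates}\label{sec:defs}

Gates $\land$ and $\lor$ have fan-in two, constants are allowed, and the size of a circuit is its number of nodes. Strings are ordered coordinatewise. We write $|x|$ for the Hamming weight of $x$ and $\overline{x}$ for its complement. Logarithms are binary.

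The \emph{double-rail encoding} of $x\in\bits^n$ is the string $\widehat{x}\in\bits^{[n]\times\bits}$ in which $\widehat{x}_{i,\beta}=1$ iff $x_i=\beta$. A \emph{double-rail form} of $f$ is a monotone function $G$ of $2n$ variables with $G(\widehat{x})=f(x)$ for all $x$.

A \emph{template} on $n$ variables is a monotone circuit that may also contain \emph{oracle gates} of fan-in $2n$, and that has the following property. For every monotone $f\colon\bits^n\to\bits$ and every double-rail form $G$ of $f$, the circuit computes $f$ when each oracle gate computes $G$. In particular, a template does not depend on $f$.

\section{Technical Overview}

Theorems~\ref{thm:main} and~\ref{thm:real} both come from the following statement.

\begin{theorem}\label{thm:template}
For every $n$ there is a template on $n$ variables of size $(3/2)^{n/2}\cdot2^{O(n^{2/3})}$.
\end{theorem}

\noindent
The argument has four steps.
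\begin{enumerate}[noitemsep]
\item Reduce both theorems to the construction of a template.
\item Reduce templates to decision lists for a two-party problem, that of agreeing on a \emph{midpoint}.
\item Solve the midpoint problem with $\log(3/2)$ bits of communication per coordinate.
\item Turn the protocol into a decision list whose entries have names half as long as a transcript.
\end{enumerate}

\subsection{Step 1: Reduction to templates}

It is enough to supply a cheap double-rail form in each model. The first part of the next fact is standard. The second is Rosenbloom's construction for slice functions~\cite{Rosenbloom}.

\begin{fact}\label{fact:rail}
Every $f\colon\bits^n\to\bits$ has
\begin{enumerate}[noitemsep,label=(\roman*)]
\item a double-rail form with a monotone circuit of size at most $2\,\Csize(f)$, and
\item a double-rail form with a monotone real circuit of size $O(n)$.
\end{enumerate}
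\end{fact}
\begin{proof}
For (i), compute every node of the given circuit together with its complement, using De Morgan's laws.

For (ii), let $G(u)=1$ iff $|u|>n$ or $u=\widehat{x}$ for some $x\in f^{-1}(1)$. This is a double-rail form of $f$. Number the coordinates of $u$ from $1$ to $2n$ and put
\[
P(u)\coloneqq\sum_i(4^n+2^{i-1})u_i,\qquad Q(u)\coloneqq\sum_i(4^n-2^{i-1})u_i.
\]
Both sums have monotone real circuits of size $O(n)$. Suppose that $P(u)\leq P(u')$ and $Q(u)\leq Q(u')$. Adding the inequalities gives $|u|\leq|u'|$. If $|u|=|u'|$, then both are equalities, and so $u=u'$. In either case $G(u)\leq G(u')$. Hence one more nondecreasing gate computes $G$ from $P$ and $Q$.
\end{proof}

Substituting these circuits into the template of Theorem~\ref{thm:template} proves Theorems~\ref{thm:main} and~\ref{thm:real}.

\subsection{Step 2: Reduction to midpoints}

Recall the games of Karchmer and Wigderson~\cite{KW}. Alice has $x\in f^{-1}(1)$ and Bob has $y\in f^{-1}(0)$. A circuit for $f$ lets them find a coordinate where $x$ and $y$ differ. For a monotone circuit they must find one with $x_i=1$ and $y_i=0$. The difficulty is that the given circuit may point to a coordinate with $x_i=0$ and $y_i=1$.

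Since $f$ is monotone, Alice may increase her input and Bob may decrease his. Suppose they cut the inputs into short blocks and modify them so that every block in which $x\leq y$ becomes the same on both sides. Any remaining difference then lies in a block that contains a valid answer, and the players can afford to search that block exhaustively. We describe the modification by a decision list of rectangles (as in~\cite{IW,PSS}) in which each player produces a private output.

\begin{mdframed}
\begin{center}\large Midpoint list on $\ell$ bits\end{center}
\begin{itemize}[leftmargin=4mm]
\item {\bf Entries:} There is a finite, linearly ordered set $S$. Each $s\in S$ comes with sets $X_s,Y_s\subseteq\bits^\ell$ and maps $a_s\colon X_s\to\bits^\ell$ and $b_s\colon Y_s\to\bits^\ell$ that satisfy $a_s(x)\geq x$ and $b_s(y)\leq y$.
\item {\bf Requirement:} Every pair $x\leq y$ lies in some rectangle $X_s\times Y_s$. The least such $s$, denoted $\first(x,y)$, satisfies $a_s(x)=b_s(y)$.
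\end{itemize}
\end{mdframed}

The \emph{length} of the list is $|S|$. A rectangle may contain pairs $x\leq y$ on which the two outputs differ, but each such pair also lies in an earlier rectangle. When the players run into one, they move to the earlier entry and try again. This is an instance of the correspondence between monotone circuits and two-party local search~\cite{Razborov95,Sokolov}. We give the circuit directly in Section~\ref{sec:templates}.

\begin{restatable}{lemma}{lemtemplate}\label{lem:template}
Suppose there is a midpoint list of length $K$ on $\ell$ bits. Then for every $N\geq1$ there is a template on $n=N\ell$ variables of size $O(n4^\ell K^N)$.
\end{restatable}

\subsection{Steps 3--4: Constructing the list}

Step 3 gives a two-message protocol in which players holding $x\leq y$ on $m$ bits agree on a string between $x$ and $y$ (Section~\ref{sec:protocol}). It has $(3/2)^m\poly(m)$ transcripts. The rectangles of these transcripts already form a midpoint list, but they are disjoint, so this list makes no use of its order.

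Step 4 uses the order (Section~\ref{sec:list}). We run two copies of the protocol with the roles reversed, so that in each round Alice has a message $\alpha$ and Bob has a message $\beta$ of the same length. Instead of recording both, we record their sum, from which each player can recover the other's message. The condition that the sum has a given value is not a rectangle. But if the messages are lattice points, their sum determines the center of the \emph{smallest} sphere through them, and lying on a given sphere is a condition that each player can check alone. We therefore list spheres by increasing radius.

\begin{restatable}{lemma}{lemlist}\label{lem:list}
For every positive multiple $\ell$ of $6$ there is a midpoint list on $\ell$ bits of length $(3/2)^{\ell/2}\cdot2^{O(\sqrt{\ell})}$.
\end{restatable}

\begin{proof}[Proof of Theorem~\ref{thm:template}]
Let $\ell\coloneqq6\lceil n^{2/3}\rceil$ and $N\coloneqq\lceil n/\ell\rceil$. Lemmas~\ref{lem:template} and~\ref{lem:list} give a template on $N\ell<n+\ell$ variables of size
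\[
(3/2)^{N\ell/2}\cdot2^{O(N\sqrt{\ell}+\ell)}~=~(3/2)^{n/2}\cdot2^{O(n^{2/3})}.
\]
Set the extra variables to $0$ and delete the corresponding inputs of each oracle gate. The result is a template on $n$ variables, because $f$ and $G$ can be regarded as functions that ignore the extra coordinates.
\end{proof}

\section{From Midpoints to Templates}\label{sec:templates}

This section proves Theorem~\ref{thm:top} and Lemma~\ref{lem:template}. Throughout, $f$ is monotone, $G$ is a double-rail form of $f$, and $z_1,\dots,z_n$ are the input variables.

\subsection{Definitions}

A function \emph{separates} $X$ from $Y$ if it equals $1$ on all of $X$ and $0$ on all of $Y$. Either set may be empty. An empty $\lor$ is $0$ and an empty $\land$ is $1$. Every oracle gate that we use is justified by the following claim.

\begin{claim}\label{cl:gate}
Let $X\subseteq f^{-1}(1)$ and $Y\subseteq f^{-1}(0)$. Let $a\colon X\to\bits^n$ and $b\colon Y\to\bits^n$ satisfy $a(x)\geq x$ and $b(y)\leq y$. Suppose that for each $(i,\beta)\in[n]\times\bits$ the function $h_{i,\beta}$ separates
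\[
\{x\in X: a(x)_i=\beta\}\qquad\text{from}\qquad\{y\in Y: b(y)_i\neq\beta\}.
\]
Then $G\circ h$ separates $X$ from $Y$, where $h=(h_{i,\beta})_{i,\beta}$.
\end{claim}
\begin{proof}
For $x\in X$ we have $h(x)\geq\widehat{a(x)}$, so $G(h(x))\geq f(a(x))\geq f(x)=1$. For $y\in Y$ we have $h(y)\leq\widehat{b(y)}$, so $G(h(y))\leq f(b(y))\leq f(y)=0$.
\end{proof}

\subsection{Inputs near the middle layer}\label{sec:warmup}

We begin with a simple case of the recursion, which needs no midpoint list.

\thmtop*
\begin{proof}
Let $H$ be the binary entropy function, and fix $\delta\in(0,1/4)$ with $H(2\delta)\leq\epsilon/2$. Put $t\coloneqq\lceil(1/2-\delta)n\rceil$ and $r\coloneqq n-2t+1$. For large $n$ we have $1\leq r\leq2\delta n+1$. For $R\subseteq[n]$ with $|R|\leq r$ define
\begin{align*}
X_R&\coloneqq\{x\in f^{-1}(1): |x|\geq t\text{ and }x_i=0\text{ for all }i\in R\},\\
Y_R&\coloneqq\{y\in f^{-1}(0): |y|\leq n-t\text{ and }y_i=1\text{ for all }i\in R\}.
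\end{align*}
We build a gate $g_R$ that separates $X_R$ from $Y_R$, by downward induction on $|R|$.

\medskip\noindent
\emph{Case $|R|=r$.} Outside $R$, each $x\in X_R$ has at least $t$ ones, while each $y\in Y_R$ has at most $n-t-r=t-1$ ones. So $g_R$ can be a threshold function, which has a monotone circuit of size $O(n^2)$.

\medskip\noindent
\emph{Case $|R|<r$.} Let $a(x)\coloneqq x$, and let $b(y)$ be $y$ with the coordinates in $R$ set to $0$. Define
\[
(h_{i,0},h_{i,1})\coloneqq
\begin{cases}
(1,\,0)&\text{if }i\in R,\\
(g_{R\cup\{i\}},\,z_i)&\text{if }i\notin R.
\end{cases}
\]
The hypothesis of Claim~\ref{cl:gate} holds for $X_R$ and $Y_R$, so we may take $g_R\coloneqq G\circ h$.

\medskip
It remains to handle light $1$-inputs and heavy $0$-inputs. Let
\[
f_-\coloneqq\bigvee_{\substack{x\in f^{-1}(1)\\|x|<t}}\ \bigwedge_{i:\,x_i=1}z_i,
\qquad
f_+\coloneqq\bigwedge_{\substack{y\in f^{-1}(0)\\|y|>n-t}}\ \bigvee_{i:\,y_i=0}z_i.
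\]
Then $f_-\leq f\leq f_+$. Moreover $f_-$ accepts every $1$-input outside $X_\emptyset$, and $f_+$ rejects every $0$-input outside $Y_\emptyset$. Hence $f=f_-\lor(f_+\land g_\emptyset)$. There are at most $(n+1)2^{H(2\delta)n}$ sets $R$, so Fact~\ref{fact:rail}(i) gives
\[
\mC(f)~\leq~\poly(n)\cdot\big(2^{H(1/2-\delta)n}+2^{H(2\delta)n}\,\Csize(f)\big).
\]
Any positive $\epsilon'<\min\{1-H(1/2-\delta),\,\epsilon/2\}$ now works.
\end{proof}

\subsection{All inputs}

\lemtemplate*
\begin{proof}
Write $x\in\bits^n$ as a sequence of blocks $x^1,\dots,x^N\in\bits^\ell$. For a sequence $\sigma=(\sigma_1,\dots,\sigma_d)\in S^d$ with $0\leq d\leq N$, let
\begin{align*}
X(\sigma)&\coloneqq\{x\in f^{-1}(1):x^j\in X_{\sigma_j}\text{ for all }j\leq d\},\\
Y(\sigma)&\coloneqq\{y\in f^{-1}(0):y^j\in Y_{\sigma_j}\text{ for all }j\leq d\}.
\end{align*}
We build a gate $g_\sigma$ that separates $X(\sigma)$ from $Y(\sigma)$. The gate of the empty sequence then computes~$f$.

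\paragraph{Wires.}
For $j\leq\min\{d+1,N\}$ and $s\in S$, let $\sigma[j\gets s]$ be $\sigma$ with its $j$-th term replaced by $s$, or with $s$ appended if $j=d+1$. For $u,v\in\bits^\ell$ define a wire $w_{\sigma,j,u,v}$ as follows.
\begin{itemize}[itemsep=0pt]
\item If $u\not\leq v$, it is the variable of block $j$ at the first position where $u$ is $1$ and $v$ is $0$.
\item If $u\leq v$, it is the gate $g_{\sigma[j\gets\first(u,v)]}$.
\end{itemize}
In the second case, suppose that this gate has already been built. Since $(u,v)$ lies in the rectangle of $\first(u,v)$, in both cases
\begin{equation}\label{eq:wire}
w_{\sigma,j,u,v}\quad\text{separates}\quad\{x\in X(\sigma):x^j=u\}\quad\text{from}\quad\{y\in Y(\sigma):y^j=v\}.
\end{equation}
If \eqref{eq:wire} holds for all $(u,v)\in U\times V$, then
\begin{equation}\label{eq:search}
\bigvee_{u\in U}\bigwedge_{v\in V}w_{\sigma,j,u,v}\quad\text{separates}\quad\{x\in X(\sigma):x^j\in U\}\quad\text{from}\quad\{y\in Y(\sigma):y^j\in V\}.
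\end{equation}
Indeed, on $x$ the term with $u=x^j$ is true, and on $y$ every term has a false factor, the one with $v=y^j$. The expression in \eqref{eq:search} costs $O(4^\ell)$ new gates.

\paragraph{Full sequences.}
Process the sequences $\sigma\in S^N$ in increasing lexicographic order. On $X(\sigma)$ and $Y(\sigma)$ define
\[
a(x)\coloneqq\big(a_{\sigma_1}(x^1),\dots,a_{\sigma_N}(x^N)\big),\qquad
b(y)\coloneqq\big(b_{\sigma_1}(y^1),\dots,b_{\sigma_N}(y^N)\big).
\]
Then $a(x)\geq x$ and $b(y)\leq y$. Fix $(i,\beta)$, where coordinate $i$ is position $p$ of block $j$. Let $h_{i,\beta}$ be the expression in \eqref{eq:search} with
\[
U\coloneqq\{u\in X_{\sigma_j}:a_{\sigma_j}(u)_p=\beta\},\qquad
V\coloneqq\{v\in Y_{\sigma_j}:b_{\sigma_j}(v)_p\neq\beta\}.
\]
We must check that it uses only gates that have already been built. Let $(u,v)\in U\times V$ with $u\leq v$. The pair lies in the rectangle of $\sigma_j$, so $\first(u,v)\leq\sigma_j$. Since $a_{\sigma_j}(u)\neq b_{\sigma_j}(v)$, the requirement on midpoint lists excludes equality. Thus $\sigma[j\gets\first(u,v)]$ precedes $\sigma$, as needed. By \eqref{eq:search} and Claim~\ref{cl:gate}, the oracle gate $g_\sigma\coloneqq G\circ h$ separates $X(\sigma)$ from $Y(\sigma)$.

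\paragraph{Shorter sequences.}
For $d=N-1,\dots,0$ and $\sigma\in S^d$, let $g_\sigma$ be the expression in \eqref{eq:search} with $j=d+1$ and $U=V=\bits^\ell$. It uses only variables and gates of sequences of length $d+1$.

\paragraph{Size.}
Each of the $K^N$ full sequences costs $O(n4^\ell)$ gates. Each of the at most $NK^N$ shorter sequences costs $O(4^\ell)$ gates. The wiring depends only on the list and not on $f$ or $G$, so the circuit is a template.
\end{proof}

\section{A Midpoint Protocol}\label{sec:protocol}

In the protocol of this section, Bob sends a message $p(y)$ and Alice replies with $q(x,p)$. The players then output $A(x,p)$ and $B(y,q)$. Section~\ref{sec:list} will need the outputs to be legal even when a player receives a wrong message, which is why property (i) below quantifies over all messages.

\begin{lemma}\label{lem:protocol}
Let $m=3k$ with $k\geq1$. There are integers $M_1=O(k^3)\cdot(27/16)^k$ and $M_2=2^k$, and maps
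\begin{align*}
p&\colon\bits^m\to[M_1], & A&\colon\bits^m\times[M_1]\to\bits^m,\\
q&\colon\bits^m\times[M_1]\to[M_2], & B&\colon\bits^m\times[M_2]\to\bits^m
\end{align*}
with the following properties.
\begin{enumerate}[noitemsep,label=(\roman*)]
\item $A(x,\mu)\geq x$ and $B(y,\nu)\leq y$ for all $x,y,\mu,\nu$.
\item If $x\leq y$, then $A(x,p(y))=B\big(y,q(x,p(y))\big)$.
\end{enumerate}
In particular, $M_1M_2=O(m^3)\cdot(3/2)^m$.
\end{lemma}

\subsection{A covering family}

Consider pairs $(U,\Gamma)$ in which $U\subseteq[m]$ and $\Gamma$ is a $k\times m$ matrix over $\mathbb{F}_2$. Such a pair \emph{fits} a set $T\subseteq[m]$ if $T\subseteq U$ and the columns of $\Gamma$ indexed by $U\setminus T$ are linearly independent.

\begin{claim}\label{cl:family}
There is a sequence of $M_1=O(k^3)\cdot(27/16)^k$ pairs such that every $T\subseteq[m]$ is fitted by one of them.
\end{claim}
\begin{proof}
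Draw a random pair as follows. Choose a size uniformly from $\{0,\dots,m\}$, choose $U$ uniformly among the sets of that size, and choose $\Gamma$ uniformly and independently. Fix $T$ and let $t\coloneqq|T|$. Let $\mathcal{E}$ be the event that $T\subseteq U$ and $|U\setminus T|\leq k$.

If $t\geq2k$, then $\mathcal{E}$ holds whenever $U=[m]$, which has probability $1/(m+1)$. If $t<2k$, consider the outcome $|U|=t+k$. Conditioned on it, $T\subseteq U$ has probability $1/\gamma_t$, where
\[
\gamma_t\coloneqq\binom{3k}{t}\Big/\binom{t+k}{t}.
\]
Since $\gamma_{t+1}/\gamma_t=(3k-t)/(t+k+1)$, the largest of these numbers is $\gamma_k$. The bounds $\binom{3k}{k}\leq(27/4)^k$ and $\binom{2k}{k}\geq4^k/(2k+1)$ give $\gamma_k\leq(2k+1)(27/16)^k$.

Given $\mathcal{E}$, the relevant columns are at most $k$ independent uniform vectors in $\mathbb{F}_2^k$. They are linearly independent with probability at least $\prod_{i\geq1}(1-2^{-i})>1/4$. So for every $T$ the random pair fits $T$ with probability at least
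\[
\pi\coloneqq\frac{(16/27)^k}{4(3k+1)(2k+1)}.
\]
Draw $M_1\coloneqq\lceil m/\pi\rceil$ pairs independently. The probability that some $T$ is fitted by none of them is at most $2^me^{-m}<1$.
\end{proof}

\subsection{The protocol}

\begin{proof}[Proof of Lemma~\ref{lem:protocol}]
Let $(U_\mu,\Gamma_\mu)$, $\mu\in[M_1]$, be the pairs from Claim~\ref{cl:family}. Let $u_\mu\in\bits^m$ be the indicator string of $U_\mu$, and identify $[M_2]$ with $\mathbb{F}_2^k$.

Let $T(y)$ be the set of coordinates where $y$ is $0$, and let $p(y)$ be the index of the first pair that fits $T(y)$. Alice's reply and output are
\[
q(x,\mu)\coloneqq\Gamma_\mu(x\land u_\mu),\qquad A(x,\mu)\coloneqq x\lor\overline{u_\mu}.
\]
To define $B(y,\nu)$, put $\mu\coloneqq p(y)$. At most one string $v$ supported on $U_\mu\setminus T(y)$ satisfies $\Gamma_\mu v=\nu$. Take this $v$ if it exists, and $v=0$ otherwise. Set $B(y,\nu)\coloneqq v\lor\overline{u_\mu}$.

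Clearly $A(x,\mu)\geq x$. Both $v$ and $\overline{u_\mu}$ vanish on $T(y)$, so $B(y,\nu)\leq y$. This proves (i). If $x\leq y$ and $\mu=p(y)$, then $x\land u_\mu$ is supported on $U_\mu\setminus T(y)$. Bob therefore finds $v=x\land u_\mu$, and both outputs equal $x\lor\overline{u_\mu}$. This proves (ii).
\end{proof}

\subsection{Consequence for formulas}

Let $\Depth(f)$ and $\Lsize(f)$ be the least depth and the least number of leaves of a De Morgan formula for $f$. Let $\mD(f)$ and $\mL(f)$ be their monotone counterparts.

\begin{theorem}\label{thm:formula}
Every nonconstant monotone $f\colon\bits^n\to\bits$ satisfies $\mD(f)\leq\Depth(f)+\Delta$ and $\mL(f)\leq2^\Delta\cdot\Lsize(f)$, where $\Delta=n\log(3/2)+O(\sqrt{n\log n})$.
\end{theorem}
\begin{proof}
We use the theorem of Karchmer and Wigderson~\cite{KW}. It states that $\Depth(f)$ and $\Lsize(f)$ equal the least depth and the least number of leaves of a deterministic protocol that, given $x\in f^{-1}(1)$ and $y\in f^{-1}(0)$, finds an $i$ with $x_i\neq y_i$. The same holds for $\mD(f)$ and $\mL(f)$ when the protocol must find an $i$ with $x_i>y_i$.

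Choose a multiple $m$ of $3$ with $m=\Theta(\sqrt{n\log n})$. Pad both inputs with zeros and cut them into $\lceil n/m\rceil$ blocks of length $m$. The players run Lemma~\ref{lem:protocol} on every block and obtain strings $a\geq x$ and $b\leq y$. As $f(a)=1$ and $f(b)=0$, an optimal protocol for $f$ finds a coordinate where $a$ and $b$ differ. By property (ii), the block of this coordinate contains an $i$ with $x_i>y_i$. Alice sends her part of this block, and Bob names such an $i$. The communication added to the protocol for $f$ is at most
\[
\lceil n/m\rceil\big(m\log(3/2)+O(\log m)\big)+O(m)~=~n\log(3/2)+O(\sqrt{n\log n}).\qedhere
\]
\end{proof}

\section{The List}\label{sec:list}

\subsection{Exchanging two messages}

Naming a pair of messages from $[M]$ takes $M^2$ rectangles. The next lemma shows that an ordered list of $M^{1+o(1)}$ rectangles suffices if each player only has to learn the other's message. Sending a sum in place of two messages is the basic idea of network coding~\cite{ACLY}. The use of spheres goes back to Behrend~\cite{Behrend}, and the lemma is an ordered version of the construction of induced matchings by Alon, Moitra, and Sudakov~\cite{AMS}.

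\begin{lemma}\label{lem:exchange}
For every $M\geq2$ there is a linearly ordered set $E$ of size $M\cdot2^{O(\sqrt{\log M})}$, with sets $W_e\subseteq[M]$ and maps $\varphi_e\colon W_e\to[M]$ for $e\in E$, such that the following holds. For all $\alpha,\beta\in[M]$ some $W_e$ contains both $\alpha$ and $\beta$, and the least such $e$ satisfies $\varphi_e(\alpha)=\beta$ and $\varphi_e(\beta)=\alpha$.
\end{lemma}
\begin{proof}
Let $d\coloneqq\lceil\sqrt{\log M}\rceil$ and $L\coloneqq\lceil M^{1/d}\rceil$, and identify $[M]$ with a subset of $\{0,\dots,L-1\}^d$. The elements of $E$ are the pairs $(c,\rho)$ with $c\in\{0,\dots,2L-2\}^d$ and $\rho\in\{0,\dots,d(L-1)^2\}$. Order them by increasing $\rho$, breaking ties arbitrarily. Using the Euclidean norm, define
\[
W_{(c,\rho)}\coloneqq\{\alpha\in[M]:\|2\alpha-c\|^2=\rho\}.
\]
Let $\varphi_{(c,\rho)}(\alpha)\coloneqq c-\alpha$ if this point belongs to $[M]$, and let it be arbitrary otherwise. Since $L\leq2M^{1/d}$, we have $|E|\leq(2L)^d\cdot dL^2\leq M\cdot2^{O(\sqrt{\log M})}$.

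Fix $\alpha$ and $\beta$. Both belong to $W_{e^*}$ for $e^*\coloneqq(\alpha+\beta,\|\alpha-\beta\|^2)$. If both belong to $W_{(c,\rho)}$, then the parallelogram law gives
\[
\rho~=~\tfrac12\big(\|2\alpha-c\|^2+\|2\beta-c\|^2\big)~=~\|\alpha+\beta-c\|^2+\|\alpha-\beta\|^2.
\]
So either $(c,\rho)=e^*$ or $\rho>\|\alpha-\beta\|^2$. Hence $e^*$ is the least entry containing both points, and $\varphi_{e^*}$ exchanges them.
\end{proof}

\subsection{Two copies of the protocol}

Let $\ell=2m=6k$, and take $p,q,A,B$ from Lemma~\ref{lem:protocol}. Split the inputs into halves, $x=(x',x'')$ and $y=(y',y'')$. On the first half the players run the protocol on $(x',y')$. On the second half they exchange roles and run it on $(\overline{y''},\overline{x''})$. The combined protocol has two rounds, and both players speak in each.

\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{lll}
\toprule
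&\bf Alice&\bf Bob\\
\midrule
Round 1, in $[M_1]$ & $\alpha_1\coloneqq p(\overline{x''})$ & $\beta_1\coloneqq p(y')$\\
Round 2, in $[M_2]$ & $\alpha_2\coloneqq q(x',\beta_1)$ & $\beta_2\coloneqq q(\overline{y''},\alpha_1)$\\
Output & $\Big(A(x',\beta_1),\ \overline{B(\overline{x''},\beta_2)}\Big)$ & $\Big(B(y',\alpha_2),\ \overline{A(\overline{y''},\alpha_1)}\Big)$\\
\bottomrule
\end{tabular}
\end{center}

\noindent
Denote the two outputs by $a(x;\beta_1,\beta_2)$ and $b(y;\alpha_1,\alpha_2)$.

\begin{claim}\label{cl:two}
We have $a(x;\mu,\nu)\geq x$ and $b(y;\mu,\nu)\leq y$ for all $\mu\in[M_1]$ and $\nu\in[M_2]$. If $x\leq y$ and the messages are as in the table, then $a(x;\beta_1,\beta_2)=b(y;\alpha_1,\alpha_2)$.
\end{claim}
\begin{proof}
Complementation reverses the order on strings. The first statement therefore follows from Lemma~\ref{lem:protocol}(i). For the second, apply Lemma~\ref{lem:protocol}(ii) to $x'\leq y'$ and to $\overline{y''}\leq\overline{x''}$.
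\end{proof}

\subsection{Analysis}

\lemlist*
\begin{proof}
Let $E_1$ and $E_2$ be given by Lemma~\ref{lem:exchange} for $M_1$ and $M_2$. Order $S\coloneqq E_1\times E_2$ lexicographically. Then
\[
|S|~=~M_1M_2\cdot2^{O(\sqrt{m})}~=~(3/2)^{\ell/2}\cdot2^{O(\sqrt{\ell})}.
\]

For $s=(e_1,e_2)$, each player simulates the protocol alone and uses $e_1$ and $e_2$ to infer the incoming messages. On input $x$, Alice proceeds as follows.
\begin{enumerate}[itemsep=0pt]
\item Compute $\alpha_1=p(\overline{x''})$. Reject unless $\alpha_1\in W_{e_1}$. Set $\tilde\beta_1\coloneqq\varphi_{e_1}(\alpha_1)$.
\item Compute $\tilde\alpha_2\coloneqq q(x',\tilde\beta_1)$. Reject unless $\tilde\alpha_2\in W_{e_2}$. Set $\tilde\beta_2\coloneqq\varphi_{e_2}(\tilde\alpha_2)$.
\item Output $a_s(x)\coloneqq a(x;\tilde\beta_1,\tilde\beta_2)$.
\end{enumerate}
Let $X_s$ be the set of inputs that she does not reject. Define $Y_s$ and $b_s$ in the same way from Bob's column of the table. By Claim~\ref{cl:two}, $a_s(x)\geq x$ and $b_s(y)\leq y$, whether or not the inferred messages are correct.

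Now fix $x\leq y$, and let $\alpha_1,\beta_1,\alpha_2,\beta_2$ be the true messages on this pair. For $i=1,2$, let $e_i^*$ be the least element of $E_i$ whose set contains both $\alpha_i$ and $\beta_i$. We claim that $\first(x,y)=(e_1^*,e_2^*)$.

If $e_1<e_1^*$, then one of the players rejects in the first step. If $e_1=e_1^*$, then both pass the first step, and by Lemma~\ref{lem:exchange} both infer the true first message of the other player. They therefore compute the true second messages $\alpha_2$ and $\beta_2$. One of them rejects if $e_2<e_2^*$, and neither rejects if $e_2=e_2^*$. This proves the claim.

At $s=(e_1^*,e_2^*)$, Lemma~\ref{lem:exchange} shows that the second messages are also inferred correctly. Hence $a_s(x)=b_s(y)$ by Claim~\ref{cl:two}.
\end{proof}

This completes the proofs of Theorems~\ref{thm:main}, \ref{thm:real}, and~\ref{thm:template}.

\section{Lower Bounds for Templates}

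Call a template \emph{flat} if no path leads from one oracle gate to another. The next theorem limits how far Theorem~\ref{thm:template} can be improved. It also shows that nested oracle gates are necessary for any base below $3/2$.

\begin{theorem}\label{thm:lower}
Every template on $n$ variables has at least $(4/3)^{n/2}$ oracle gates. Every flat template has at least $(3/2)^n$ oracle gates.
\end{theorem}

\subsection{Templates find midpoints}

For $x,y\in\bits^n$ define monotone functions $G^x$ and $G_y$ of $2n$ variables by
\begin{align*}
G^x(u)=1\quad&\text{iff}\quad u\geq\widehat{c}\ \text{ for some }c\geq x,\\
G_y(u)=0\quad&\text{iff}\quad u\leq\widehat{c}\ \text{ for some }c\leq y.
\end{align*}
Distinct double-rail encodings are incomparable. Thus $G^x$ is a double-rail form of the monotone function that accepts exactly the strings $z\geq x$. Likewise, $G_y$ is a double-rail form of the monotone function that rejects exactly the strings $z\leq y$.

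Fix a template. The \emph{accepting run of $x$} evaluates it on input $x$ with oracle $G^x$, and has output $1$. The \emph{rejecting run of $y$} evaluates it on input $y$ with oracle $G_y$, and has output $0$. For an oracle gate $g$ and $c\in\bits^n$, let
\begin{align*}
X_{g,c}&\coloneqq\{x\leq c:\text{the input of $g$ in the accepting run of $x$ is $\widehat{c}$}\,\},\\
Y_{g,c}&\coloneqq\{y\geq c:\text{the input of $g$ in the rejecting run of $y$ is $\widehat{c}$}\,\}.
\end{align*}
For a fixed $g$ the sets $X_{g,c}$ are pairwise disjoint, and so are the sets $Y_{g,c}$.

\begin{claim}\label{cl:cover}
Every pair $x\leq y$ lies in $X_{g,c}\times Y_{g,c}$ for some $g$ and $c$.
\end{claim}
\begin{proof}
In a topological order, take the first node $g$ that is $1$ in the accepting run of $x$ and $0$ in the rejecting run of $y$. The output node has this property, so $g$ exists. It is not a constant, and it is not a variable because $x\leq y$. By the choice of $g$, its input vectors $u$ and $u'$ in the two runs satisfy $u\leq u'$. So it is not an $\land$ or $\lor$ gate, and must be an oracle gate. As $G^x(u)=1$ and $G_y(u')=0$, there are $c\geq x$ and $c'\leq y$ with $\widehat{c}\leq u\leq u'\leq\widehat{c'}$. This forces $c=c'$ and $u=u'=\widehat{c}$.
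\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
There are $3^n$ pairs $x\leq y$. By Claim~\ref{cl:cover} it suffices to bound $\sum_c|X_{g,c}||Y_{g,c}|$ for a single oracle gate $g$.

\paragraph{General templates.}
Put $\lambda_c\coloneqq\sum_{x\in X_{g,c}}2^{-|x|}$ and $\kappa_c\coloneqq\sum_{y\in Y_{g,c}}2^{-|\overline{y}|}$. By disjointness, $\sum_c\lambda_c\leq(3/2)^n$ and $\sum_c\kappa_c\leq(3/2)^n$. The Cauchy--Schwarz inequality gives
\[
|X_{g,c}|^2\leq\lambda_c\sum_{x\leq c}2^{|x|}=\lambda_c\,3^{|c|},\qquad
|Y_{g,c}|^2\leq\kappa_c\sum_{y\geq c}2^{|\overline{y}|}=\kappa_c\,3^{n-|c|}.
\]
Applying it once more,
\[
\sum_c|X_{g,c}||Y_{g,c}|~\leq~3^{n/2}\sum_c\sqrt{\lambda_c\kappa_c}~\leq~3^{n/2}(3/2)^n.
\]
The number of oracle gates is therefore at least $3^n/(3^{n/2}(3/2)^n)=(4/3)^{n/2}$. (The same constant arises in the factorization norm of the system of subcubes~\cite{MNT}.)

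\paragraph{Flat templates.}
Here the input vector of $g$ is a monotone function $h$ of the input string alone. Map each pair $(x,y)\in X_{g,c}\times Y_{g,c}$ to $w\coloneqq x\lor(y\land\overline{c})$. Since $x\leq w\leq y$ and $h(x)=h(y)=\widehat{c}$, we have $h(w)=\widehat{c}$. So $w$ determines $c$, and then also $x=w\land c$ and $y=w\lor c$. The map is injective, which gives $\sum_c|X_{g,c}||Y_{g,c}|\leq2^n$. The number of oracle gates is therefore at least $(3/2)^n$.
\end{proof}

\end{document}
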